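\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_2}
\newcommand{\A}{\mathcal A}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The hit problem in four variables]{The hit problem in four variables\\ by restriction to subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sum's table for the number of generators of
$\F[x_1,x_2,x_3,x_4]$ over the mod-2 Steenrod algebra in each degree. Restriction to
subspaces reduces the problem to principal ideals in two and three variables. No lists
of admissible or inadmissible monomials are needed, and no machine computation.
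\end{abstract}

\maketitle

\section{Introduction}

The polynomial algebra $P_k=\F[x_1,\ldots,x_k]$, with $\deg x_i=1$, is the mod-2
cohomology of an elementary abelian 2-group of rank $k$. The Steenrod algebra $\A$ acts
on it through the ring homomorphism $\sum_iSq^i$ that sends $x_j$ to $x_j+x_j^2$. For an
$\A$-module $X$, the elements of $\A^+X$ are called \emph{hit}, and we write
$QX=X/\A^+X=\F\otimes_{\A}X$. The \emph{hit problem} asks for $QP_k$.

Peterson \cite{pe} solved it for $k\le2$ and Kameko \cite{ka} for $k=3$. Let $\beta(n)$
be the least number of integers $2^i-1$ with sum $n$. Wood \cite{wo} proved that
$(QP_k)_n=0$ if $\beta(n)>k$, and Kameko that $(QP_k)_n\cong(QP_k)_{(n-k)/2}$ if
$\beta(n)=k$. For $k=4$, the remaining degrees were settled by Sum.

\begin{thm}[Sum \cite{su1,su2}]\label{main}
For $n>0$ with $\beta(n)<4$, the values of $\dim(QP_4)_n$ are as follows.

\medskip
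\centerline{\rm\small
\begin{tabular}{l|ccccc}
$n$&$s=1$&$s=2$&$s=3$&$s=4$&$s\ge5$\\ \hline
$2^{s+1}-3$&4&15&35&45&45\\
$2^{s+1}-2$&6&24&50&70&80\\
$2^{s+1}-1$&14&35&75&89&85\\
$2^{s+2}+2^{s+1}-3$&46&94&105&105&105\\
$2^{s+3}+2^{s+1}-3$&87&135&150&150&150\\
$2^{s+4}+2^{s+1}-3$&136&180&195&195&195\\
$2^{s+t+1}+2^{s+1}-3,\ t\ge4$&150&195&210&210&210\\
$2^{s+1}+2^s-2$&21&70&116&164&175\\
$2^{s+2}+2^s-2$&55&126&192&240&255\\
$2^{s+3}+2^s-2$&73&165&241&285&300\\
$2^{s+4}+2^s-2$&95&179&255&300&315\\
$2^{s+5}+2^s-2$&115&175&255&300&315\\
$2^{s+t}+2^s-2,\ t\ge6$&125&175&255&300&315\\
$2^{s+2}+2^{s+1}+2^s-3$&64&120&120&120&120\\
$2^{s+3}+2^{s+2}+2^s-3$&155&210&210&210&210\\
$2^{s+t+1}+2^{s+t}+2^s-3,\ t\ge3$&140&210&210&210&210\\
$2^{s+3}+2^{s+1}+2^s-3$&140&225&225&225&225\\
$2^{s+u+1}+2^{s+1}+2^s-3,\ u\ge3$&120&210&210&210&210\\
$2^{s+u+2}+2^{s+2}+2^s-3,\ u\ge2$&225&315&315&315&315\\
$2^{s+t+u}+2^{s+t}+2^s-3,\ u\ge2,\ t\ge3$&210&315&315&315&315
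\end{tabular}}
\end{thm}

The first proof \cite{su1} has 240 pages, and the published one \cite{su2} has 58. Both
start from Kameko's result for $k=3$ and determine all admissible monomials, family by
family. An unpublished computer calculation by Kameko is reported in \cite{su2}, and
Walker and Wood discuss the problem in \cite[Chapters 29, 30]{ww}.

This paper proves Theorem \ref{main} by another method. Modulo the Milnor primitives, a
polynomial is controlled by its restrictions to the subspaces of $\F^4$. This gives a
filtration whose quotients are ideals generated by products of linear forms in at most
three variables. Their indecomposables are easy to find, and they add up to the table.
The exceptional small entries need no explicit non-hit polynomials; nearly all follow
from counting dimensions. We assume only the standard facts recalled in Section
\ref{s2}. The dimensions for $k\le3$ are obtained on the way.

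Several ingredients are borrowed. The squaring operation is Kameko's, and the use of
conjugation is Wood's. Sum proves linear independence by restricting to hyperplanes.
Such detection is related by duality to the ring of lines of Crabb--Hubbuck \cite{ch}
and Repka--Selick \cite{rs}. The action of the Milnor primitives on the decomposition
$P_k=\bigoplus G_r$ below is used by Powell \cite{po} to study
$BP\langle n\rangle$-cohomology. For $r=k-1$, Theorem \ref{res}(1) amounts to the known
basis of logarithmic derivations of the arrangement of all hyperplanes over a finite
field \cite{ot}.

Section \ref{s2} contains the general tools. Section \ref{s3} constructs the filtration,
and Section \ref{s4} applies the squaring operation to it. Sections \ref{s5}--\ref{s7}
treat the degrees that are even, $1$ modulo $4$ and $3$ modulo $4$. The table is read
off in Section \ref{s8}.

\section{Preliminaries}\label{s2}

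Elements are homogeneous, and $|X_i|$ denotes $\dim X_i$. Put $x_I=\prod_{i\in I}x_i$,
$R_k=x_1\cdots x_kP_k$ and $R_0=\F$, and let $P_k^+$ be the part of $P_k$ of positive
degree. Set
\[q_k(n)=\dim(QP_k)_n,\qquad r_k(n)=\dim(QR_k)_n.\]
Sorting monomials by the variables they contain splits the $\A$-module $P_k$ into
$\binom ki$ copies of $R_i$, $0\le i\le k$. In particular $x_IP_k$ is a direct summand.
So if an element of $x_IP_k$ equals $\sum\theta_ig_i$ with $\theta_i\in\A$, we may take
all $g_i$ in $x_IP_k$. A \emph{point} is a non-zero vector of $\F^k$. The $x_I$ with
$I\ne\emptyset$ form a basis of the functions on points.

The conjugation $\chi$ of $\A$ satisfies $f\,Sq^mg\equiv\chi(Sq^m)(f)\,g$ modulo hit
elements, and $\chi(Sq^m)x_i=0$ unless $m+1$ is a power of $2$ (see \cite{wo}).

The Milnor primitives are $\partial_0=Sq^1$ and
$\partial_{l+1}=[Sq^{2^{l+1}},\partial_l]$. They are commuting derivations of square
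zero, and $\partial_lx_i=x_i^{2^{l+1}}$. The right ideal they generate is the kernel of
the epimorphism $\A\to\A$ with $Sq^{2i}\mapsto Sq^i$, $Sq^{2i+1}\mapsto0$ (see
\cite{mi,se}). For an unstable module $X$ and $r=1,2$, we therefore have an $\A$-module
$\Psi_rX$, on which $Sq^i$ is induced by $Sq^{2i}$, with
\[(\Psi_rX)_m=\Big(X\big/\sum_l\partial_lX\Big)_{2m+r},\qquad
(Q\Psi_rX)_m=(QX)_{2m+r}\qquad(m\ge0).\]

Let $G_r\subset P_k$ be spanned by the elements $x_Ig^2$ with $|I|=r$. Then
$P_k=\bigoplus G_r$ and $\partial_lG_{r+1}\subset G_r$. Kameko's \emph{squaring
operation} $\kappa:P_k\to P_k$ sends $x_1\cdots x_kg^2$ to $g$ and vanishes on $G_r$ for
$r<k$. It is independent of coordinates, and
\[\kappa Sq^{2i}=Sq^i\kappa,\qquad\kappa Sq^{2i+1}=0,\qquad\kappa\partial_l=0.\]
On a direct sum of copies of $P_k$ we apply it componentwise. If $X$ is a submodule of
such a sum, then so is $\kappa X$, and hit elements of $\kappa X$ lift to hit elements
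of $X$. This gives an exact sequence
\begin{equation}\label{kam}
X_{2m+k}\cap\ker\kappa\longrightarrow(QX)_{2m+k}\longrightarrow(Q\kappa X)_m
\longrightarrow0.
\end{equation}

We write $H^*(X)$ for the homology of $X$ with respect to $Sq^1$.

\begin{lem}\label{hom}
Let $e\in P_k$ be a product of non-zero linear forms with sum $w$. Then $H^*(eP_k)$ has
basis $e$ if $w=0$, and is zero otherwise.
\end{lem}

\begin{proof}
We have $Sq^1(eg)=e(wg+Sq^1g)$. Up to a shift, the complex is $P_k$ if $w=0$ and the
summand $wP_k$ of $P_k^+$ otherwise. By the K\"unneth formula, $P_k^+$ is acyclic.
\end{proof}

In particular every square of positive degree lies in $\partial_0P_k$, so $\Psi_2P_k$ is
unstable.

Let $\rho_i:X\to N_i$ be a finite sequence of $\A$-maps with common kernel zero. We call
the modules $L_i=\rho_i(\bigcap_{j<i}\ker\rho_j)$ the \emph{layers} of $X$. They are the
quotients of a filtration of $X$.

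\begin{lem}\label{lay}
In each degree,
\[\sum_i\rk(QL_i\to QN_i)\le\rk\Big(QX\to\bigoplus_iQN_i\Big)\le\dim QX\le\sum_i\dim QL_i.\]
\end{lem}

\begin{proof}
Lifts of elements of the layers have triangular images in $\bigoplus QN_i$. This gives
the first inequality. The last holds because $Q$ is right exact.
\end{proof}

For an unstable module $X$, let $\rk_iSq^j$ be the rank of $Sq^j$ on $X_i$, and set
\begin{align*}
\ell_3(X)&=|X_3|-|X_2|+\rk_1Sq^1,\\
\ell_d(X)&=|X_d|-|X_{d-1}|-|X_{d-2}|+\rk_{d-2}Sq^1+\rk_{d-4}Sq^2\qquad(d=5,6,7).
\end{align*}
We call $X$ \emph{tight} in degree $d$ if $\dim(QX)_d=\ell_d(X)$.

\begin{lem}\label{tight}
Let $d\in\{3,5,6,7\}$.
\begin{enumerate}
\item $\dim(QX)_d\ge\ell_d(X)+\dim H^{d-1}(X)$.
\item Direct summands of a module that is tight in degree $d$ are tight in degree $d$.
If all layers of $X$ are tight in degree $d$, then $\dim(QX)_d=\sum_i\dim(QL_i)_d$.
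\item If $X$ is tight in degree $d\ge5$, then every solution of $Sq^1u+Sq^2u'=0$ in that
degree has the form $(u,u')=(Sq^1y'+Sq^2Sq^1y,\,Sq^2y)$.
\end{enumerate}
\end{lem}

\begin{proof}
By instability, the hit elements of degree $3$ form $Sq^1X_2$. Those of degree $d\ge5$
form the image of $(u,u')\mapsto Sq^1u+Sq^2u'$. The kernel of this map contains
$\ker Sq^1\times0$. It also contains the pairs $(Sq^2Sq^1y,Sq^2y)$, since
$Sq^2Sq^2=Sq^1Sq^2Sq^1$. These elements span a space of dimension at least
$\dim H^{d-1}(X)+\rk_{d-2}Sq^1+\rk_{d-4}Sq^2$, which proves (1) and (3). Ranks add over
direct sums, and a rank on $X$ is at least the sum of the ranks on the layers. So (2)
follows from (1) and Lemma \ref{lay}.
\end{proof}

On polynomials, $Sq^1$ is injective in degree $1$, and $Sq^2$ is injective in degrees $2$
and $3$, because $Sq^1$, $Sq^2$ and $Sq^1Sq^2$ respectively square them. With Lemma
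\ref{hom} this gives
\begin{equation}\label{ell}
\begin{gathered}
\ell_5(P_4)=56-35-20+14=15,\qquad\ell_6(P_4)=84-56-35+21+10=24,\\
\ell_7(P_4)=120-84-56+35+20=35.
\end{gathered}
\end{equation}

\section{Restriction to subspaces}\label{s3}

\subsection{The filtration}
Fix $1\le r<k$. For an $r$-dimensional subspace $W\subset\F^k$, let $P(W)\cong P_r$ be
the symmetric algebra on $W^*$. Put
\[\rho_W(f)=\kappa(f|_W),\qquad\rho=(\rho_W)_W,\qquad
M_{k,r}=\rho(G_r)\subset\bigoplus_WP(W).\]
The map $\rho$ vanishes on $G_i$ for $i<r$. For $|I|=r$ we have
$\rho_W(x_Ig^2)=p_I(W)\,g|_W$, where $p_I(W)\in\F$ is the Pl\"ucker coordinate. Thus
$M_{k,r}$ is a quotient of $\Lambda^r\otimes P_k$, compatibly with $\A$, $P_k$ and
$GL_k(\F)$. Here $\Lambda^r$ is the exterior power of the space of linear forms, placed
in degree zero.

Each $W$ has a unique echelon form. It consists of an $r$-set $I$ and equations
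\[x_j=w_j\in U_j=\langle x_i:i\in I,\ i<j\rangle\qquad(j\notin I).\]
For each $I$, choose a total order on each $U_j$. Order the sets $I$ by decreasing sum
$\sum I$ of their elements, breaking ties arbitrarily. Order the subspaces first by $I$
and then lexicographically by $(w_j)$. Set
\[n_W=\prod_{j\notin I}\ \prod_{w\in U_j,\ w<w_j}(x_j+w),\qquad e_W=n_W|_W.\]

\begin{thm}\label{res}\leavevmode
\begin{enumerate}
\item $G_r\cap\ker\rho=\sum_{l\le r}\partial_lG_{r+1}$.
\item For the projections to the $P(W)$, the layers of $M_{k,r}$ are the ideals $e_WP(W)$.
\end{enumerate}
\end{thm}

\begin{proof}
For $j\notin I$, the polynomial $\Phi_j(T)=\prod_{w\in U_j}(T+w)$ is additive, so it
equals $\sum_{l\le r}c_lT^{2^l}$ with $c_l\in P_k$. Hence
\[\sum_l\partial_l\big(x_Ix_j(c_lg)^2\big)
=\sum_{i\in I\cup\{j\}}\frac{x_Ix_j}{x_i}\big(\Phi_j(x_i)g\big)^2.\]
The terms with $i<j$ vanish, and those with $i>j$ involve index sets of sum less than
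$\sum I$. Modulo the $\Phi_j(x_j)$, the algebra $P_k$ is spanned over $\F[x_i:i\in I]$
by the $n_W$ belonging to $I$, by division by monic polynomials. By induction on
$\sum I$, every element of $G_r$ is therefore congruent modulo
$\sum_{l\le r}\partial_lG_{r+1}$ to a sum
\[\sum_Wx_{I(W)}(n_Wg_W)^2,\qquad g_W\in\F[x_i:i\in I(W)]\cong P(W).\]
The map $\rho_W$ sends the term indexed by $W$ to $e_Wg_W$. If $W'<W$, then $\rho_{W'}$
sends it to zero: either $I(W')=I(W)$ and $n_W|_{W'}=0$, or $I(W')\ne I(W)$ and
$p_{I(W)}(W')=0$. Since $e_W\ne0$ and $\rho\partial_l=0$, both statements follow.
\end{proof}

\begin{lem}\label{one}
If $f\in G_1\cap x_IP_k$ vanishes at all points, then
$f\in\partial_0(x_IP_k)+\partial_1(x_IP_k)$. The image of $G_1\cap x_IP_k$ in $(QP_k)_n$
is zero unless $n=2^s-1$. In that case its dimension is the number of non-empty sets
$J\supset I$ with $2|J|-1\le n$.
\end{lem}

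\begin{proof}
The first statement is Theorem \ref{res}(1) with $r=1$. The second follows from
$x_ig^2\equiv\chi(Sq^{\deg g})(x_i)\,g$. Since $x_1^{2^s-1}$ is not hit in $P_1$, hit
polynomials of degree $2^s-1$ vanish at all points. The image is then the space of
functions on points given by $G_1\cap x_IP_k$ in that degree.
\end{proof}

Denote this dimension by $\lambda_k(n)$ when $I=\emptyset$. Theorem \ref{res}(1) gives
$\Psi_2P_3\cong M_{3,2}$, the formula
\begin{equation}\label{odd}
q_4(n)=\lambda_4(n)+\dim(QM_{4,3})_{(n-3)/2}\qquad(n\text{ odd}),
\end{equation}
and an exact sequence of $\A$-modules, in which $\kappa$ lowers degrees by one,
\begin{equation}\label{even}
0\longrightarrow M_{4,2}\longrightarrow\Psi_2P_4\overset{\kappa}{\longrightarrow}P_4
\longrightarrow0.
\end{equation}

\subsection{The layers}
Write $P_2=\F[a,b]$, $c=a+b$ and $B=abcP_2$. Let $D\in P_3$ be the product of the seven
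non-zero linear forms, and put $E_I=(D/x_I)P_3$ for $I\subset\{1,2,3\}$.

\begin{prop}\label{list}
For suitable orders, the layers are the following, up to linear changes of variables.
\begin{enumerate}
\item For $M_{4,2}$, the ideals $eP_2$ with these multiplicities:
\[\begin{array}{c|ccccccccc}
e&1&a&ab&a^2&a^2b&abc&a^2bc&a^2b^2c&(abc)^2\\ \hline
&6&8&6&1&3&4&4&2&1
\end{array}\]
\item For $M_{4,3}$, ten ideals $x_IP_3$, of which $4,3,2,1$ have $|I|=0,1,2,3$; one
ideal $abcP_3\cong B\oplus E_{\{1,2,3\}}$; and four ideals $E_I$, with $|I|=0,1,2,3$.
\item For $M_{3,2}$, three copies of $P_2$, two of $aP_2$, one of $abP_2$, and lastly $B$.
The module $M_{3,2}$ is the direct sum of its layers. In particular it retracts onto its
submodule $B$ of elements supported on the last plane.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The two spaces $U_j$ have dimensions $0\le d\le d'\le2$, each pair occurring once.
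In dimension $2$, order the first space as $0,a,b,c$ and the second as $0,b,a,c$. The
factor $\prod_{w<w_j}(w_j+w)$ of $e_W$ then runs through $(1)$ in dimension $0$, through
$(1,a)$ in dimension $1$, and through $(1,a,bc,abc)$ or $(1,b,ac,abc)$ respectively in
dimension $2$. Multiplying gives the list.

(2), (3) Order $U_j=\langle x_1,\ldots,x_{j-1}\rangle$ as a subset of
\[0,\ x_1,\ x_2,\ x_3,\ x_1+x_2,\ x_1+x_3,\ x_2+x_3,\ x_1+x_2+x_3.\]
The last element of $U_3$ gives $abc$. The last four elements of $U_4$ give $D$ divided
by $3,2,1,0$ independent forms. We have $abc\,\F[a,b,z]=B\oplus abcz\,\F[a,b,z]$, and
$D/abcz$ has three independent factors.

In the other cases $w_j$ is $0$ or a variable. The forms $x_j+w$ with $w\le w_j$ are
then independent, so $e_W$ is a product of independent forms. Moreover, restriction to
$W$ has a right inverse $\pi:P(W)\to P_k$, given by a linear substitution, with
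$\pi(e_W)=n_W$. The $\A$-map
\begin{equation}\label{sec}
f\longmapsto\rho\big(x_{I(W)}\pi(f)^2\big)
\end{equation}
splits the projection of the corresponding filtration term onto $e_WP(W)$. For $M_{3,2}$
this applies to every layer except the last.
\end{proof}

Adding up the layers, we find the following dimensions.
\begin{equation}\label{dims}
\begin{array}{c|cccccccc}
m&0&1&2&3&4&5&6&7\\ \hline
M_{4,2}&6&20&41&69&101&135&170&205\\
M_{4,3}&4&15&35&66&109&165&235&320
\end{array}
\end{equation}
So $QM_{4,3}$ has dimensions $4$, $15$ and $35-15$ in degrees $0,1,2$. By \eqref{odd},
\begin{equation}\label{low}
q_4(1)=4,\qquad q_4(3)=14,\qquad q_4(5)=15,\qquad q_4(7)=35.
\end{equation}

\subsection{At most three variables}
In even degrees of $P_2$, the maps $\kappa$ and $Sq^1$ have the same kernel, namely the
squares. By Lemma \ref{hom}, $\kappa$ gives $\Psi_2P_2\cong P_2$ and
$\Psi_2B\cong P_2^+$. With Lemma \ref{one}, it follows that the non-zero values of $r_1$
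and $r_2$ are
\begin{equation}\label{r2}
r_1(2^s-1)=r_2(2^{s+1}-1)=1,\qquad r_2(2^{s+t}+2^s-2)=\min(t+1,3),
\end{equation}
for $s\ge1$ and $t\ge0$. Put $r_B(n)=\dim(QB)_n$.

\begin{lem}\label{B}
The module $\Psi_1B$ is isomorphic to $y\F[y]/(y^3)$, with $abc\mapsto y$ and
$abc\cdot ab\mapsto y^2$. We have $r_B(3)=1$, $r_B(n)=r_2(n)$ for even $n\ge4$, and
$r_B(n)=0$ otherwise. The map $QB\to QP_2$ is injective except in degree $3$. Both $P_2$
and $B$ are tight in degrees $3$ and $6$.
\end{lem}

\begin{proof}
For $h$ of odd degree,
\[\partial_0(abc\,h)=abc\,\partial_0h,\qquad\partial_1(abc\,h)=abc(abc\,h+\partial_1h).\]
Here $\partial_1h$ is a square and $\kappa(abc\,h)$ ranges over $P_2^+$. So the images
contain $abc\,g^2$ and $abc\cdot ab\,g^2$ whenever $\deg g>0$. The two remaining classes
survive, and $Sq^2(abc)=abc(a^2+ab+b^2)$. Together with $\Psi_2B\cong P_2^+$, this gives
$QB$. Finally, $\ell_3(P_2)=3$, $\ell_6(P_2)=7-6-5+2+3=1$, $\ell_3(B)=1$ and
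$\ell_6(B)=4-3-2+2=1$.
\end{proof}

Now \eqref{kam} and Proposition \ref{list}(3) give Kameko's dimensions:
\begin{equation}\label{q3}
\begin{aligned}
q_3(2m+3)&=\lambda_3(2m+3)+q_3(m),\\
q_3(2m+2)&=(3r_0+8r_1+6r_2+r_B)(m).
\end{aligned}
\end{equation}
In particular $q_3(6)=6$ and $r_3(6)=3$. The space $(R_4)_6$ has dimension $10$. Its hit
part is spanned by $Sq^1(R_4)_5$, of dimension $3$, and by $Sq^2(x_1x_2x_3x_4)$, which is
not killed by $Sq^1$. So $r_4(6)=6$ and
\begin{equation}\label{six}
q_4(6)=6\cdot1+4\cdot3+6=24.
\end{equation}

\section{The images of the squaring operation}\label{s4}

Set $\varepsilon(j)=5,10,4,11,-1$ for $j=0,1,2,3,6$ respectively,
$\varepsilon(2^s-1)=15$ for $s\ge3$, and $\varepsilon(j)=0$ otherwise.

\begin{thm}\label{img}\leavevmode
\begin{enumerate}
\item In positive degrees, $\kappa M_{4,2}\cong R_1^{56}\oplus R_2^{34}\oplus B$. The map
$(Q\kappa M_{4,2})_j\to\bigoplus_W(QP(W))_j$ is injective for $j\ne0,3$.
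\item $\kappa M_{4,3}$ is isomorphic to the direct sum of the $\kappa L$, where $L$ runs
through the layers of $M_{4,3}$, and $\dim(Q\kappa M_{4,3})_j=15q_3(j)-\varepsilon(j)$.
\end{enumerate}
\end{thm}

The proof rests on three lemmas. The first concerns $E_I$. Since $D$ is the determinant
with rows $(x_i)$, $(x_i^2)$, $(x_i^4)$, we have
\[D=\partial_0\partial_1(x_1x_2x_3),\qquad\partial_0D=\partial_1D=0,\qquad\partial_2D=D^2.\]
Put $\Theta=D/x_I^2$. Then $E_I=\Theta\cdot x_IP_3$, multiplication by $\Theta$ commutes
with $\partial_0$ and $\partial_1$, and $\partial_2(\Theta f)=\Theta(Df+\partial_2f)$.

Let $Z_I$ be the set of points where $x_I=1$. Let $J_I\subset P_3$ be the homogeneous
ideal of $Z_I$, and $F_d=(P_3/J_I)_d$ the space of functions on $Z_I$ given by forms of
degree $d$. Its dimension is as follows; for $d\ge3$ it contains all functions.
\begin{equation}\label{F}
\begin{array}{c|cccc}
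&d=0&d=1&d=2&d\ge3\\ \hline
|I|=0&1&3&6&7\\
|I|=1&1&3&4&4\\
|I|=2&1&2&2&2\\
|I|=3&1&1&1&1
\end{array}
\end{equation}

\begin{lem}\label{E}
We have $\kappa(Dx_IP_3)=J_\emptyset\cap x_IP_3$ and $\kappa E_I=J_I$. Every element of
odd degree in $E_I\cap\ker\kappa$ is hit in $E_I$, except for $D\in E_\emptyset$.
\end{lem}

\begin{proof}
For $\{i,j,l\}=\{1,2,3\}$ put $m_i=x_j^2x_l+x_jx_l^2$. These elements generate
$J_\emptyset$, since modulo them two monomials with the same degree and the same
variables agree. Also $D=\sum x_im_i^2$. For $f=f_0^2+\sum x_jx_lf_i^2$ of even degree,
\[\kappa(Df)=\sum m_if_i,\qquad\partial_0\partial_1f=\kappa(Df)^2.\]
This proves the first equality, as $x_IP_3$ is a summand. The second follows from
$x_I\kappa(\Theta f)=\kappa(Df)$.

Suppose $\kappa(\Theta f)=0$, where $f\in x_IP_3$ has positive even degree. Then
$\partial_0\partial_1f=0$. On any plane $W$, a polynomial $g$ of even degree satisfies
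\begin{equation}\label{pl}
(\partial_0\partial_1g)|_W=(abc\,\rho_Wg)^2.
\end{equation}
So $\rho f=0$. By Theorem \ref{res}(1), $f$ is a square plus
$\sum_{l\le2}\partial_l(x_1x_2x_3h_l^2)$. Applying $\partial_0\partial_1$ gives
$D^2h_2^2=0$. Hence $f\in\partial_0(x_IP_3)+\partial_1(x_IP_3)$, and $\Theta f$ is hit
in $E_I$.
\end{proof}

Let $\Delta:R_i\to\F[\xi]$ send every variable to $\xi$, and put $K_i=\ker\Delta$. Thus
$K_1=0$ and $K_2=B$.

\begin{lem}\label{K}
The difference $\dim(QK_3)_j-r_3(j)$ is $-1$ if $j=2^s-1\ge3$, is $1$ if $j=6$, and is
$0$ otherwise.
\end{lem}

\begin{proof}
Write $K=K_3$, $R=R_3$ and $x=x_1x_2x_3$. The quotient $R/K$ is one-dimensional in each
degree $\ge3$, and $R=K+\partial_0R$ in even degrees.

Let $j$ be odd. If $\deg g>0$, then $xg^2$ is congruent modulo $K$ to an element of
$G_1\cap R$. Hence $\kappa K=P_3^+$. An element of $G_1\cap K$ vanishes at all points, so
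it is $\partial_0g_0+\partial_1g_1$ with $g_0,g_1\in R$. Using $R=K+\partial_0R$, we can
move first $g_1$ and then $g_0$ into $K$. Thus $(QK)_j\cong(QP_3^+)_{(j-3)/2}$. By
\eqref{kam} and Lemma \ref{one}, $r_3(j)$ is $q_3((j-3)/2)$, increased by one if
$j=2^s-1\ge7$. This settles odd $j$.

The map $\Psi_2K\to\Psi_2R$ is onto. An element of its kernel is represented by some
$\sum\partial_lg_l\in K$ with $g_l\in R$. Modulo $K$, we may take each $g_l$ to be $x$ or
an element of $G_1$. The sum then has the form $g^2$ or $\partial_lx+g^2$ with $g\in R$,
and $l\ge1$ because $\partial_0x\notin K$. Squares in $K$ vanish in $\Psi_2K$, since
$g^2=\partial_0(g^2/x_1)$. So the kernel is spanned by one class $u_l=\partial_lx+g^2$
for each $l\ge1$. As $Sq^{2^{l+1}}\partial_lx=\partial_{l+1}x$, it is generated over $\A$
by $u_1$. Therefore $(QK)_j\cong(QR)_j$ for even $j\ne6$, and
$\dim(QK)_6\le r_3(6)+1=4$. Equality holds because $\ell_6(K)=9-5-2+2=4$.
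\end{proof}

\begin{lem}\label{gauss}
Let $\sigma:P_r^N\to\F[\xi]^{N'}$ be a map whose components are sums of maps
$f\mapsto f(v)\xi^{\deg f}$, for points $v$. Let $\sigma_j$ be its rank in degree $j$.
Up to an automorphism of $P_r^N$, the kernel of $\sigma$ is obtained by deleting
$\sigma_0$ summands $R_0$ and $\sigma_1$ summands $R_1$, and replacing
$\sigma_i-\sigma_{i-1}$ summands $R_i$ by $K_i$ for $2\le i\le r$.
\end{lem}

\begin{proof}
Degree zero is clear. On a summand $R_i$ with $i\ge1$, the map is $\Delta$ times a vector
of $\F^{N'}$. For $1\le i'\le i$, identifying variables gives an $\A$-map
$R_i\to R_{i'}$ that commutes with $\Delta$. So we can perform Gaussian elimination on
these vectors, in order of increasing $i$, until the non-zero ones are independent.
Exactly $\sigma_j$ of these then belong to summands with $i\le j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{img}]
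Let $r=2$ or $3$. Define $\sigma:\bigoplus_WP(W)\to\F[\xi]^{15}$ by taking
$\sum_{W\ni v}g_W(v)\xi^{\deg g}$ at each point $v\in\F^4$. We show that
$\kappa M_{4,r}=\ker\sigma$, omitting degree zero when $r=2$.

Choose coordinates with $v=(0,0,0,1)$. The subspaces through $v$ are the seven
$W=W'\times\F$ with $W'\subset\F^3$, and
\begin{equation}\label{thru}
p_I(W)=p_{I\setminus\{4\}}(W')\ \text{ if }4\in I,\qquad p_I(W)=0\ \text{ otherwise}.
\end{equation}
For a monomial $g$, the value $\kappa(g|_W)(v)$ is $p_J(W')$ if $g=x_Jx_4^i$ with $i$
odd, $4\notin J$ and $|J|=r-1$. It is zero otherwise. The Pl\"ucker vectors of the $W'$
are the non-zero vectors of $\F^3$, and a product of two coordinates sums to zero over
$\F^3$. Hence $\kappa M_{4,r}\subset\ker\sigma$.

The image of $\sigma$ in degree $j$ contains the product of any form of degree $j$ with
the indicator function of any subspace of dimension $r$. The same holds for larger
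subspaces, since the indicator of a space is the sum of the indicators of three
hyperplanes in a pencil. Using the indicators $\prod_{i\in I}(1+x_i)$, $|I|\le4-r$, we
obtain every $x_J$ with $1\le|J|\le j+4-r$, and also the constants if $j=0$. Thus
$\sigma_j$ is at least
\begin{equation}\label{rks}
14,15\ \text{ for }j=1,\ge2\quad(r=2);\qquad
5,10,14,15\ \text{ for }j=0,1,2,\ge3\quad(r=3).
\end{equation}

On the other hand, by triangularity, the codimension of $\kappa M_{4,r}$ is at most the
sum of the codimensions of the $\kappa(e_WP(W))$. For $r=2$, write $e=f^2e'$ with $e'$
squarefree. Then $\kappa(eP_2)=fP_2$, except that $\kappa B=P_2^+$. There are $8,2,1$
layers with $\deg f=1,2,3$. For $r=3$, the images are ten copies of $P_3$ and five ideals
$J_I$, with $|I|=0,1,2,3,3$. In both cases the codimensions add up to \eqref{rks}. So
these are the ranks of $\sigma$, and $\kappa M_{4,r}=\ker\sigma$.

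Lemmas \ref{gauss} and \ref{B} now give (1). For $r=3$, the direct sum of the $\kappa L$
is also a kernel as in Lemma \ref{gauss}, with the same ranks. The dimension in (2)
follows from Lemmas \ref{B} and \ref{K}, since
\[\varepsilon=5r_0+10r_1+4(r_2-r_B)+(r_3-\dim QK_3).\qedhere\]
\end{proof}

\section{The indecomposables of $P_4$ in degree $2m+2$}\label{s5}

Set $\mu_1(m)=6,20,20,49,49$ for $m=0,1,2,3,7$ respectively, $\mu_1(2^s-1)=45$ for
$s\ge4$, and
\[\mu_1(6)=35,\qquad\mu_1(2j+2)=(56r_1+34r_2+r_B)(j)\quad(j\ge1,\ j\ne2).\]

\begin{thm}\label{thA}
If $m\ge0$ is even or of the form $2^s-1$, then $q_4(2m+2)=q_4(m-1)+\mu_1(m)$.
\end{thm}

The case $m=2$ is \eqref{six}. By \eqref{even}, the other cases follow from the next two
propositions. In this section $M=M_{4,2}$.

\begin{prop}\label{QM2}
For such $m\ne2$, we have $\dim(QM)_m=\mu_1(m)$. If also $m\ne3,6,7,8$, then
$(QM)_m\to\bigoplus_W(QP(W))_m$ is injective.
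\end{prop}

\begin{proof}
Nothing is hit for $m\le1$. For $m=3$, note that $\rk_2Sq^1=\dim(\kappa M)_0$. The space
$(\kappa M)_0$ is spanned by the $21$ products $p_Ip_J$, which satisfy the Pl\"ucker
relation. The layers with $e=1,a,ab$ show that its dimension is at least $20$. Hence
$\dim(QM)_3=69-20$.

\emph{Even $m\ge4$.} By Lemma \ref{hom}, the layers have homology only in degrees
$0,2,3,6$, with a single class in degree $6$. So $H^6(M)=\F$, and $H^m(M)=0$ for the
other $m\ge4$. Since $\ker\kappa=\ker Sq^1$ on $M_m$, the result follows from \eqref{kam}
and Theorem \ref{img}(1), once we show that a hit cycle of degree $6$ is a boundary.

Let $Sq^1u+Sq^2u'$ be such a cycle. Applying $\kappa$ gives $Sq^1\kappa u'=0$, so
$\kappa u'=0$, as it has degree one. Thus $u'\in Sq^1M_3$. It remains to show that the
map
\[\Lambda^2\otimes(P_4)_3\longrightarrow H^6(M),\qquad p\otimes g\longmapsto p\,Sq^2Sq^1g,\]
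is zero. This map is defined because $Sq^1g$ restricts to a square on every plane. It is
$GL_4(\F)$-invariant. It vanishes for $g\in G_1$, since $Sq^2Sq^1g$ is then a square in
$P_4$. So it is an invariant pairing of $\Lambda^2$ with $(P_4/G_1)_3\cong\Lambda^3$.
These representations are irreducible of dimensions $6$ and $4$, so the pairing is zero.

\emph{Odd $m=2^s-1\ge7$.} The layers $B$ contribute nothing. For any other layer write
$e=f^2e'$, where $e'$ is a product of at most two distinct forms and $fe'$ is squarefree.
Let $Z$ be the set of points where $e'\ne0$. For $h\in e'P_2$ of odd degree, Lemma
\ref{one} shows that the class of $f^2h$ in $Q(eP_2)$ depends only on $h|_Z$. This
function is arbitrary when $\deg h\ge3$.

Let $w$ be the sum of the factors of $f$. If $f^2h$ has degree $m-2$, then
$Sq^2(f^2h)=f^2h'$ with $h'=w^2h+Sq^2h$. Since $\binom{\deg h}2\equiv\deg f\pmod2$,
\[h'(v)=(w(v)+\deg f)\,h(v)=\begin{cases}h(v),&f(v)=0,\\0,&f(v)\ne0.\end{cases}\]
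If $m-2-2\deg f\ge3$, it follows that $\dim Q(eP_2)_m$ is at most the number of points
where $e\ne0$. Evaluation at those points shows that this number is attained, even by the
image in $QP_2$. Its sum over the layers is $6\cdot3+8\cdot2+6+2+3=45$. Lemma \ref{lay}
settles $m\ge15$.

For $m=7$ the degree condition fails only for $a^2b^2c$ and $(abc)^2$. In the first case
$|Z|=2$ and $h=c$ gives a relation, so the dimension is at most $1$. In the second it is
at most $2$. Hence $\dim(QM)_7\le45+2\cdot1+2=49$. Conversely, $\dim(\kappa M)_2=90$, so
the kernel of $Sq^1$ on $M_6$ has dimension $80$. Lemma \ref{tight}(1) gives
$\dim(QM)_7\ge205-170-135+80+69=49$.
\end{proof}

\begin{prop}
For such $m\ne2$, the map $(QM)_m\to(Q\Psi_2P_4)_m$ is injective.
\end{prop}

\begin{proof}
The maps $\rho_W$ are defined on all of $\Psi_2P_4$, so Proposition \ref{QM2} leaves
$m=3,6,7,8$. Let $z\in M_m$ be hit in $\Psi_2P_4$. If $m=3$, then $z=Sq^1u$ and
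$Sq^1\kappa u=0$. As $\kappa u$ is linear, $u\in M$.

For $m=8$ we first remove $Sq^4$. Modulo $M$, an element $u$ of degree $4$ is the class
of $xg^2$, where $x=x_1x_2x_3x_4$ and $g$ is cubic. Modulo squares,
$Sq^8(xg^2)=(Sq^2x)g^4$. Let $u_0\in M_2$ be the class of $Sq^2x$. It is $Sq^1$ of the
class of $x$, so $Sq^1u_0=0$. Writing $g^2=Sq^1h$, we get
$Sq^4u=g^2u_0=Sq^1(hu_0)$ in the $P_4$-module $M$.

So for $m=6,7,8$ we may assume $z=Sq^1u+Sq^2u'$. Then $Sq^1\kappa u+Sq^2\kappa u'=0$ in
degree $m-1$ of $P_4$. By \eqref{ell}, \eqref{low} and \eqref{six}, $P_4$ is tight in
this degree. Take $y,y'$ as in Lemma \ref{tight}(3) and lift them to $\Psi_2P_4$.
Subtracting $(Sq^1y'+Sq^2Sq^1y,Sq^2y)$ from $(u,u')$ leaves $z$ unchanged and moves
$u,u'$ into $M$.
\end{proof}

\section{The indecomposables of $P_4$ in degree $4j+9$}\label{s6}

From now on $M=M_{4,3}$. Set $\mu_2(0)=36$, $\mu_2(2)=46$, $\mu_2(2^s-2)=45$ for
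$s\ge3$, and $\mu_2(j)=0$ otherwise.

\begin{thm}\label{thB}
For $j\ge0$, we have $q_4(4j+9)=15q_3(j)-\varepsilon(j)+\mu_2(j)$.
\end{thm}

\begin{proof}
Put $m=2j+3$. By \eqref{odd}, the left side is $\dim(QM)_m$.

We apply \eqref{kam} to each layer $L$ and bound the kernel of
$(QL)_m\to(Q\kappa L)_j$. For the ten layers $x_IP_3$, Lemma \ref{one} gives these
kernels. They vanish unless $m=2^s-1$. Their dimensions add up to
$4\cdot6+3\cdot3+2=35$ for $m=3$, and to $4\cdot7+3\cdot4+2\cdot2+1=45$ for
$m=2^s-1\ge7$. By Lemmas \ref{B} and \ref{E}, the other layers contribute only
$abc\in B$ for $m=3$ and $D\in E_\emptyset$ for $m=7$. Lemma \ref{lay} and Theorem
\ref{img}(2) show that the right side is an upper bound.

Since $(QM)_m$ maps onto $(Q\kappa M)_j$, the bound is attained when $\mu_2(j)=0$. For
$m=2^s-1\ge15$, lift representatives in $G_1$ of the $45$ classes by \eqref{sec}. Linear
substitutions preserve $G_1$, so the lifts lie in $\ker\kappa$. Their images in
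$\bigoplus_WQP(W)$ are independent by triangularity. So the bound is attained again.

For $m=3$, we have $\ell_3(M)=66-35+15=46$. For $m=7$, Lemma \ref{hom} shows that the
only homology of the layers in degrees $1$ to $5$ is one class in degree $3$. Hence
\[\rk_5Sq^1\ge165-109+66-35+15-1=101,\]
and $\ell_7(M)\ge320-235-165+101+66=87$. These equal the upper bounds $15-5+36$ and
$45-4+46$.
\end{proof}

\section{The indecomposables of $P_4$ in degree $4m+7$}\label{s7}

Set $\mu_3(2)=\mu_3(6)=4$, $\mu_3(3)=6$, $\mu_3(2^s)=15$ for $s\ge2$, and $\mu_3(m)=0$
otherwise.

\begin{thm}\label{thC}
If $m\ge0$ and $\beta(m)\le2$, then
\[q_4(4m+7)=\lambda_4(4m+7)+(20r_0+64r_1+56r_2+14r_B+\mu_3)(m).\]
\end{thm}

By \eqref{odd}, we have to compute $(Q\Psi_2M)_m$. We begin by breaking $\Psi_2E_I$ into
layers, using two kinds of maps. For $i\in I$, let $\rho_i:\Psi_2E_I\to P_2$ be the map
$\rho_W$ for the plane $x_i=0$.

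For $v\in Z_I$, choose coordinates $a,b,z$ with $v=(0,0,1)$. The three forms vanishing at
$v$ divide $D/x_I$, so $E_I\subset B\otimes\F[z]$. The $\partial_l$ are derivations, so
projection onto the part of odd degree in both factors gives an $\A$-map
\[\tau_v:\Psi_2(B\otimes\F[z])\longrightarrow\Psi_1B\otimes\Psi_1\F[z]
=N:=y\F[y,\xi]/(y^3).\]
Here we used Lemma \ref{B}, and $\xi^i$ is the class of $z^{2i+1}$. Put
$\tau=(\tau_v)_{v\in Z_I}$. For functions $\phi,\psi$ on $Z_I$, let $(\phi,\psi)$ denote
the element
\[\phi\,y\xi^{m-1}+(\phi+\psi)\,y^2\xi^{m-2}\]
of degree $m$ in $N^{Z_I}$. By the Cartan formula,
\begin{equation}\label{act}
Sq^1(\phi,\psi)=\begin{cases}(\phi,0),&m\text{ even},\\(0,\psi),&m\text{ odd},\end{cases}
\qquad
Sq^2(\phi,\psi)=\begin{cases}(\phi,\phi+\psi),&m\equiv0,\\(0,\phi+\psi),&m\equiv1,\\
(0,\phi),&m\equiv2,\end{cases}
\end{equation}
where the congruences are modulo $4$.

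\begin{prop}\label{T}
The maps $\rho_i$, $i\in I$, followed by $\tau$, have common kernel zero on $\Psi_2E_I$.
The layers for the $\rho_i$ are isomorphic to the last $|I|$ of the ideals
$aP_2,abP_2,B$. In degree $m$ of the remaining layer $T_I$, the function $\psi$ ranges
over $F_{m-4}$. Among the elements with $\psi=0$, the function $\phi$ ranges over
$F_{m-2}$, except that $(T_\emptyset)_2=0$. For $m\ge4$, every $\phi$ occurs in some
element of $T_I$.
\end{prop}

\begin{proof}
Let $\Theta f$ have degree $2m+2$, so that $f\in x_IP_3$ has odd degree. Then
$\partial_0\partial_1(\Theta f)=(D\kappa f/x_I)^2$. On the plane $x_i=0$, the polynomial
$D/x_i$ restricts to $(abc)^2$. So \eqref{pl} gives
\[\rho_i(\Theta f)=\frac{abc}{x_{I\setminus\{i\}}}\,(\kappa f)|_{x_i=0}.\]
As $\kappa f$ is arbitrary, this gives the first layers. It also shows that all $\rho_i$
vanish exactly when $x_I$ divides $\kappa f$.

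If $\Theta f=abc\,h$, the two coefficients of $\tau_v(\Theta f)$ are those of $1$ and
$ab$ in $h|_{z=1}$. Modulo $(a^2,b^2,z-1)$ we have $x_I^2\equiv1$ and
\[D/abc=z^4+(a^2+ab+b^2)z^2+abcz\equiv1+ab.\]
So $h\equiv(1+ab)f$, which gives $\tau(\Theta f)=(f|_{Z_I},\,\kappa f|_{Z_I})$.

Now let $\kappa f=x_Ig$. The form $g$ is arbitrary of degree $m-4$, so $\psi$ ranges over
$F_{m-4}$. If $\psi=0$, then $\kappa f\in J_\emptyset\cap x_IP_3$. By Lemma \ref{E},
$\kappa f=\kappa(Df')$ with $f'\in x_IP_3$. After subtracting $\partial_2(\Theta f')$, we
may assume $f\in G_1\cap x_IP_3$. The functions given by such $f$ are spanned by the
$x_J$ with $\emptyset\ne J\supset I$ and $|J\setminus I|\le m-2$, as claimed. If also
$\phi=0$, then $f$ vanishes at all points, and $\Theta f$ is zero in $\Psi_2E_I$ by Lemma
\ref{one}. The last assertion follows from \eqref{F}, except for $I=\emptyset$ and $m=4$.
There $f=x_1x_2x_3$ supplies the missing function.
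\end{proof}

\begin{prop}\label{QT}
For $\beta(m)\le2$, the dimension of $(QT_I)_m$ is zero except in the following cases.
\[\begin{array}{c|cccc}
&m=2&m=3&m=6&m=2^s\ge4\\ \hline
|I|=0&0&3&3&7\\
|I|=1&1&2&1&4\\
|I|=2&1&1&0&2\\
|I|=3&1&0&0&1
\end{array}\]
The module $T_I$ is tight in degrees $3$ and $6$. In the other degrees with
$\beta(m)\le2$, the map $QT_I\to QN^{Z_I}$ is injective.
\end{prop}

\begin{proof}
Write $T=T_I$. We use Proposition \ref{T} and \eqref{act} throughout. We have
$T_0=T_1=0$, and $T_m$ contains all pairs for $m\ge7$.

\emph{$m=2^s\ge2$.} Hit elements of $N^{Z_I}$ have $\phi=0$, since $\xi^{m-1}$ is not
hit. We show that, conversely, all elements of $T_m$ with $\phi=0$ are hit in $T$. For
$m=2$, and for $m=4$ with $I=\emptyset$, the only such element is zero. For $m=4$ and
$I\ne\emptyset$ there is also $(0,1)=Sq^2(1,0)$. For $m\ge8$ we have
$(0,\psi)=Sq^1(0,\psi)$.

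\emph{$m=3$.} Since $Sq^1$ is injective on $T_2$, we have
$\dim(QT)_3=|T_3|-|T_2|=\ell_3(T)$.

\emph{$m=6$.} The space $T_6$ consists of all pairs with $\psi\in F_2$. Every $\phi$
occurs in $Sq^2T_4$, and $Sq^1T_5=0\times F_1$. A non-zero element of $Sq^2T_4$ with
$\phi=0$ exists only if $I\ne\emptyset$. It is then $(0,1)$, and $1\in F_1$. Hence
$(QT)_6\cong F_2/F_1$. Also $\rk_4Sq^1=|Z_I|$ and $\rk_2Sq^2=|T_2|$, so
\[\ell_6(T)=|Z_I|-\dim F_1-1+|T_2|.\]
By \eqref{F}, both numbers are $3,1,0,0$ for $|I|=0,1,2,3$.

\emph{$m=2^s-1\ge7$.} The image of $Sq^1$ contains all $(\phi,0)$, and that of
$Sq^2Sq^1$ contains all $(0,\phi)$.

\emph{The remaining $m$.} These satisfy $m\ge10$ and $m\equiv2\pmod4$. The image of
$Sq^1$ contains all $(0,\psi)$, and every $\phi$ occurs in the image of $Sq^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
For each layer $L=e_WP(W)$ of $M$, we have a sequence of maps on $\Psi_2L$ with common
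kernel zero:
\begin{itemize}
\item for $L=x_IP_3$, the split injection into $\Psi_2P_3$;
\item for $L=E_I$, the maps of Proposition \ref{T};
\item for $L=B\otimes\F[z]\cong B\oplus E_{\{1,2,3\}}$, first $\rho_{\{z=0\}}$, which has
image $P_2^+$ and kernel $\Psi_2E_{\{1,2,3\}}$, and then the maps of Proposition \ref{T}.
\end{itemize}

We claim that each of these maps extends to $\Psi_2M$. That is, some map on $\Psi_2M$
agrees with it on the elements whose components before $W$ vanish. All except the $\tau_v$
are defined on $\Psi_2P(W)$, so only the $\tau_v$ need an argument.

Let $W$ have equation $x_j=w_j$. Any other hyperplane through $v$ meets $W$ in the plane
cut out by a factor $w_j+w$ of $e_W$, where $w<w_j$. Its equation is therefore $x_j=w$ or
$w_j+w=0$, and it precedes $W$. Now choose coordinates with $v=(0,0,0,1)$ and
$W=W'\times\F$, where $W'$ is the last plane of $\F^3$. By \eqref{thru}, projection to
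the seven hyperplanes through $v$ maps $M$ into $M_{3,2}\otimes\F[x_4]$. Follow it by the
retraction $M_{3,2}\to B$ of Proposition \ref{list}(3). The resulting map
$M\to B\otimes\F[x_4]$ is the $W$-component on elements whose earlier components vanish.
This proves the claim.

Take the extended maps in the order of the hyperplanes. By induction on $W$ and right
exactness of $\Psi_2$, their common kernel is zero and their layers are those of all the
$\Psi_2L$. So the layers of $\Psi_2M$ are the ten $\Psi_2(x_IP_3)$, one $P_2^+$, two
$aP_2$, three $abP_2$, four $B$, and five $T_I$ with $|I|=0,1,2,3,3$.

If $m\ne3,6$, the indecomposables of each layer inject into those of its target, by Lemma
\ref{B} and Proposition \ref{QT}. If $m=3$ or $6$, each layer is tight: apart from the
$T_I$, they are summands of sums of copies of $P_2$ and $B$. Also $\Psi_2M$ is unstable,
being a quotient of $\Lambda^3\otimes\Psi_2P_4$. By Lemma \ref{lay} or Lemma
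\ref{tight}(2), $\dim(Q\Psi_2M)_m$ is the sum of the contributions of the layers.

We have $\dim Q(x_IP_3)_{2m+2}=q_3(2m+2)-|I|\,q_2(m)$, and the ten values of $|I|$ add up
to $10$. By \eqref{q3} and Proposition \ref{QT}, the sum is the value at $m$ of
\begin{multline*}
10(3r_0+8r_1+6r_2+r_B)-10(r_0+2r_1+r_2)\\
+(2r_1+r_2)+2(r_1+r_2)+3r_2+4r_B+\mu_3.
\end{multline*}
This equals $20r_0+64r_1+56r_2+14r_B+\mu_3$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s8}

It remains to substitute. In each list below the parameter runs upwards, starting from
$1$ unless stated otherwise, and the last value repeats. From \eqref{r2} and \eqref{q3},
\[q_3(2^t-2)=1,3,6,7,\qquad q_3(2^{t+1}-1)=7,10,13,14.\]
As a function of $u$, the number $q_3(2^{t+u}+2^t-2)$ is $8,15,14$ if $t=1$, and $14,21$
if $t\ge2$. Also $q_3(2j+3)=q_3(j)$ unless $j+2$ is a power of $2$.

\smallskip
\emph{Degree $2^{s+1}-3$.} For $s\le2$ use \eqref{low}. For $s\ge3$, Theorem \ref{thB}
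with $j=2^{s-1}-3$ and $q_3(j)=3$ gives $35,45$.

\smallskip
\emph{Degree $2^{s+1}-1$.} For $s=1$ use \eqref{low}. For $s\ge2$, Theorem \ref{thC} with
$m=2^{s-1}-2$ gives $15$ plus $20,60,74,70$.

\smallskip
\emph{Degree $2^{s+t+1}+2^{s+1}-3$.} Use Theorem \ref{thB}, with parameter $t$. For
$s=1$ we have $j=2^t-2$ and get $46,87,136,150$. For $s=2$ we have $j=2^{t+1}-1$ and get
$94,135,180,195$. For $s\ge3$ we get $15q_3(2^{t+1}-1)=105,150,195,210$.

\smallskip
\emph{Degree $2^{s+t+u}+2^{s+t}+2^s-3$.} For $s\ge2$, Theorem \ref{thB} gives
$15q_3(2^{t+u}+2^t-2)$. For $s=1$, use Theorem \ref{thC} with
$m=2^{t+u-1}+2^{t-1}-2$. With parameter $u$, it gives $64,140,120$ for $t=1$; $155,225$
for $t=2$; and $140,210$ for $t\ge3$.

\smallskip
\emph{Degree $2^{s+1}-2$.} Theorem \ref{thA} adds $6,20,35$ to
$q_4(2^s-3)=0,4,15,35,45$.

\smallskip
\emph{Degree $2^{s+t}+2^s-2$.} With parameter $t$, the two terms of Theorem \ref{thA}
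are
\[\begin{array}{c|l|l}
&\mu_1(m)&q_4(m-1)\\ \hline
s=1&20,49,49,45&1,6,24,50,70,80\\
s=2&56,91,90&14,35,75,89,85\\
s=3&70,105&46,87,136,150\\
s=4&70,105&94,135,180,195\\
s\ge5&70,105&105,150,195,210
\end{array}\]
Their sums are the remaining entries of the table. \qed

\section{Final remark}

Besides the dimensions in Theorem \ref{main}, the papers \cite{su1,su2} list the
admissible monomials in each degree. The argument above bypasses those lists and does not
reprove them.

\end{document}
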